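\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\title[Landau versus Ramanujan for divisor sums]
{Landau versus Ramanujan for divisor sums:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N37; secondary 11M20, 11Y60}
\keywords{Divisor sums, Euler-Kronecker constants, Landau and Ramanujan
approximations}

\begin{document}

\begin{abstract}
In 2021, Ciolan, Languasco and Moree found the second order term for the
number of integers $n\le x$ with $q\nmid\sigma_k(n)$. It is governed by a
constant $\gamma_{k,q}$, and Landau's approximation beats Ramanujan's when
$\gamma_{k,q}>1/2$. We derive their formula for $\gamma_{k,q}$ from one
identity between logarithmic derivatives, and we estimate the constant by a
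Taylor expansion at $s=2$. The prime sum that they had to bound case by case is
absorbed, prime by prime, by the positive terms of this expansion. Their
threshold for $q$, which is more than exponential in $r=(k,q-1)$, becomes
polynomial, and for $r\le5$ it becomes $q>500r$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and historical background}
Call a set $S$ of positive integers \emph{multiplicative} when its indicator
function is, and write $S(x)$ for its counting function and
$L_S(s)=\sum_{n\in S}n^{-s}$ for its generating series. We reserve $p$ and $q$
for primes. With $\sigma_k(n)=\sum_{d\mid n}d^k$, our subject is the pair of
counting functions
\[
S_{k,q}(x)=\#\{n\le x:q\nmid\sigma_k(n)\},\qquad
S'_{k,q}(x)=\#\{n\le x:q\nmid n\sigma_k(n)\}.
\]
They go back to Ramanujan's study of congruences such as
$\tau(n)\equiv\sigma_{11}(n)\md{691}$. Rankin \cite{Rankin} found the leading
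term of $S_{k,q}(x)$. The second term was obtained by Moree \cite{Moree} in the
cases related to $\tau$, and by Ciolan, Languasco and Moree \cite{CLM} in
general. Their formula has since been placed in wider settings \cite{LM,CMM}.
Our purpose is to simplify its proof, and that of the comparison of two
approximations which rests on it.

\subsection{Euler-Kronecker constants}
As in \cite{CLM}, we pass from generating series to counting functions by the
Landau-Selberg-Delange theorem. The version below follows from
\cite[Theorem 1]{GK}.

\begin{CThm}\label{LSD}
Let $S$ be a multiplicative set and $0<\delta<1$. Suppose that
$\sum_{p\le x,\,p\in S}\log p=(1-\delta)x+O_A(x/\log^Ax)$ for every $A>0$. Then
$G(s)=(s-1)^{1-\delta}L_S(s)/s$ extends smoothly to $[1,\infty)$. If
$b_0,b_1,\dots$ are its Taylor coefficients at $1$, then for every $J\ge0$
\begin{equation}\label{poincare}
S(x)=\frac{x}{\log^{\delta}x}\bigg(\sum_{j=0}^J
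\frac{b_j}{\Gamma(1-\delta-j)\log^jx}
+O_{J,S}\Big(\frac1{\log^{J+1}x}\Big)\bigg).
\end{equation}
\end{CThm}

The \emph{Euler-Kronecker constant} of $S$ is
\[
\gamma_S=\lim_{s\to1^+}\Big(\frac{L_S'}{L_S}(s)+\frac{1-\delta}{s-1}\Big).
\]
When this limit exists, $G'/G$ tends to $\gamma_S-1$. Hence $\log G$ has a
finite limit at $1$, so that $b_0>0$, and $b_1=(\gamma_S-1)b_0$. Since
$\Gamma(1-\delta)=-\delta\Gamma(-\delta)$, we get
\begin{equation}\label{second}
S(x)=\frac{Cx}{\log^\delta x}\Big(1+\frac{(1-\gamma_S)\delta}{\log x}
+O_S\Big(\frac1{\log^2x}\Big)\Big),\qquad C=\frac{b_0}{\Gamma(1-\delta)}>0.
\end{equation}

The \emph{Landau} and \emph{Ramanujan approximations} to $S(x)$ are
$Cx\log^{-\delta}x$ and $C\int_2^x\log^{-\delta}t\,dt$. In units of
$C\delta x\log^{-1-\delta}x$, their errors tend to $|1-\gamma_S|$ and
$|\gamma_S|$ respectively. Thus Landau's is better for all large $x$ if
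$\gamma_S>1/2$, and Ramanujan's if $\gamma_S<1/2$.

For a number field $K$, the constant $\gamma_K$ is defined by
$\zeta_K'/\zeta_K(s)=-1/(s-1)+\gamma_K+O(|s-1|)$. In particular,
$\gamma_{\mathbb Q}=\gamma=0.5772\ldots$ is Euler's constant.

\subsection{Statement of results}
Throughout, $q$ is an odd prime, $k\ge1$ is an integer,
\[
r=(k,q-1),\qquad\text{and}\qquad h=(q-1)/r\ \text{ is assumed to be even.}
\]
All congruences are modulo $q$. For $p\ne q$ we let $g_p$ be the order of $p^r$
modulo $q$, and sums and products over $p$ omit $q$. For $d\mid q-1$ we let
$K_d$ be the subfield of $\mathbb Q(\zeta_q)$ of degree $(q-1)/d$. Our theorems
are numbered as in \cite{CLM}, whose main theorem is the following.

\begin{Thm}\label{T1}
Both $S_{k,q}(x)$ and $S'_{k,q}(x)$ have a full asymptotic expansion
\eqref{poincare} with $\delta=1/h$. In particular,
\[
S_{k,q}(x)=\frac{C_{k,q}\,x}{\log^{1/h}x}
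\Big(1+\frac{1-\gamma_{k,q}}{h\log x}+O_{k,q}\Big(\frac1{\log^2x}\Big)\Big),
\]
where $C_{k,q}>0$ depends only on $r$ and $q$, and the Euler-Kronecker constant
is
\begin{equation}\label{formula}
\gamma_{k,q}=\gamma-\frac{2\gamma_{K_{2r}}-\gamma_{K_r}}h
-\frac{\log q}{h(q-1)}-S(r,q),
\end{equation}
with
\begin{align*}
S(r,q)={}&\sum_{g_p=2}\frac{\log p}{p^2-1}
+\sum_{\substack{g_p\ge4\\2\mid g_p}}\frac{\log p}{p^{g_p/2}-p^{-g_p/2}}
-\sum_{g_p=1}\Big(\frac{q-1}{p^{q-1}-1}-\frac q{p^q-1}\Big)\log p\\
&-\sum_{g_p\ge3}\Big(\frac{g_p-1}{p^{g_p-1}-1}-\frac{g_p}{p^{g_p}-1}\Big)\log p.
\end{align*}
The same estimate holds for $S'_{k,q}(x)$ with the constants
\[
C'_{k,q}=\Big(1-\frac1q\Big)C_{k,q},\qquad
\gamma'_{k,q}=\gamma_{k,q}+\frac{\log q}{q-1}.
\]
\end{Thm}

The next two theorems strengthen their counterparts in \cite{CLM}.

\begin{Thm}\label{T2}
Suppose that $h\ge500$. If $q>4\cdot10^5$, suppose also that
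$r\le\frac43\sqrt q/\log^2q$. Then $\gamma'_{k,q}>\gamma_{k,q}>1/2$, so that
Landau's approximation is the better one for both counting functions. The
hypotheses hold if $r\le5$ and $q>500r$. They also hold if
$q\ge c\,r^2\log^4(2r)$, for a suitable absolute constant $c$.
\end{Thm}

\begin{Thm}\label{T3}
With an absolute implied constant,
\[
\gamma_{k,q}=\gamma+O\Big(\frac{\log^3q}{q^{1/r}(\log\log q)^2}
+\frac{r\log^2q}{\sqrt q}\Big).
\]
\end{Thm}

In \cite{CLM} the threshold in Theorem \ref{T2} is
$e^{2r(\log r+\log\log(r+2)+c_1)}$, and Theorem \ref{T3} has $\log\log q$ in
place of its square.

\begin{Thm}\label{T4}
Let $r=1$. For $S_{k,q}(x)$, Ramanujan's approximation is the better one if
\[
q\in\{3,5,7,11,13,17,23,29,37,41,43,47,53,59,73\},
\]
and Landau's otherwise. For $S'_{k,q}(x)$, Ramanujan's is the better one if
$q=5$, and Landau's otherwise.
\end{Thm}

We prove Theorems \ref{T1}--\ref{T3} in full, and Theorem \ref{T4} for all
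$q>500$, without using any result of \cite{CLM}. The rest of Theorem \ref{T4} is
a numerical evaluation of \eqref{formula} at $94$ primes. We take this
evaluation from \cite{CLM} and have not repeated it.

\subsection{Relation to earlier work}
The Euler product in Section \ref{sec:T1} is Rankin's \cite{Rankin}.
Logarithmic differentiation and orthogonality are also the tools of
\cite{CLM,LM}. Those papers separate the primes in a progression from the higher
prime powers. A second proof in \cite{CLM} uses instead the splitting of primes
in $K_r$ and $K_{2r}$. We need neither step. We keep all prime powers together
in
\[
F(s)=\sum_{n^r\equiv-1}\frac{\Lambda(n)}{n^s},
\]
where $\Lambda$ is the von Mangoldt function, and $S(r,q)$ appears as a single
sum of differences of local terms.

The larger saving is in the comparison of the two approximations. The proofs in
\cite{CLM} follow Ford, Luca and Moree \cite{FLM}. They discard the initial
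terms of the series $F$ at $s=1$, which are positive, and treat the rest by an
explicit prime number theorem for progressions. The sum $S(r,q)$ must then be
bounded separately, by a long case analysis of the factorization of $g_p$
\cite[Section 6]{CLM}. We observe that the discarded terms outweigh $S(r,q)$, up
to a negligible tail (Lemma \ref{positive}), so that no bound for $S(r,q)$ is
needed. We also replace the explicit prime number theorem by the remainder
estimate for a Taylor series (Lemma \ref{taylor}).

Expanding a Dirichlet series with nonnegative coefficients at $s=2$ is an old
device, familiar from Landau's theorem on such series and from Estermann's proof
of Siegel's theorem \cite{Est}. Lemma \ref{taylor} is the classical
Borel-Carath\'eodory argument. Weighted prime sums were used to estimate
Euler-Kronecker constants by Ihara \cite{Ihara}.

For primes $q$ of intermediate size, both approaches use a published
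computation. In \cite{CLM} it is a table of $\gamma_{K_1}$ and $\gamma_{K_2}$
for $q<30\,000$. Here it is Platt's verification of the location of low zeros
\cite{Platt}, which serves for all $r$ at once.

\subsection{Outline}
Section \ref{sec:pre} collects standard facts. Theorem \ref{T1} is proved in
Section \ref{sec:T1}, which needs only Section \ref{sec:char}. Section
\ref{sec:bound} gives one estimate for $\gamma_{k,q}$, from which the other
theorems are deduced in Sections \ref{sec:T2} and \ref{sec:T3}. Section
\ref{sec:out} notes two further consequences.

\section{Analytic and algebraic preamble}\label{sec:pre}

\subsection{Characters}\label{sec:char}
Fix a character $\psi$ modulo $q$ of order $h$, and let $\psi^0$ be the
principal character modulo $q$. The group $(\mathbb Z/q\mathbb Z)^*$ is cyclic,
so the kernels of $\psi$ and $\psi^2$ are given by $n^r\equiv1$ and
$n^{2r}\equiv1$ respectively. Hence $\psi(n)=-1$ exactly when $n^r\equiv-1$, and
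the indicator function of this condition is
$h^{-1}\sum_{j=0}^{h-1}(-1)^j\psi^j(n)$. Therefore
\begin{equation}\label{orth}
F(s)=-\frac1h\sum_{j=0}^{h-1}(-1)^j\frac{L'}L(s,\psi^j)\qquad(\Re s>1).
\end{equation}
The characters of $K_r$ are the powers of $\psi$, and those of $K_{2r}$ are the
powers of $\psi^2$. By \cite[Theorem 4.3]{Wash}, the product of $L(s,\psi^j)$
over $0\le j<h$ is $(1-q^{-s})\zeta_{K_r}(s)$, and the product over the even $j$
is $(1-q^{-s})\zeta_{K_{2r}}(s)$. So the sum in \eqref{orth} is the logarithmic
derivative of $(1-q^{-s})\zeta_{K_{2r}}(s)^2/\zeta_{K_r}(s)$. It follows that
$H(s):=F(s)-1/(h(s-1))$ is regular at $s=1$, with
\begin{equation}\label{H1}
H(1)=-\frac1h\Big(2\gamma_{K_{2r}}-\gamma_{K_r}+\frac{\log q}{q-1}\Big).
\end{equation}

\subsection{Zeros of $L$-series}
Write $s=\sigma+it$ and $\mathcal L_q(s)=\prod_{\chi\bmod q}L(s,\chi)$.

\begin{CThm}\label{zeros}\leavevmode
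\begin{itemize}
\item[(a)] {\rm(McCurley \cite{McC})} The function $\mathcal L_q$ has at most
one zero with
\[
\sigma\ge1-\frac1{9.645908801\,\log\max\{q,q|t|,10\}}.
\]
Such a zero is real and simple, and belongs to the quadratic character.
\item[(b)] {\rm(\cite[Proposition 1.11]{BMOR})} A real zero $\beta>0$ of the
$L$-series of the quadratic character modulo $q$ satisfies
$1-\beta\ge40/(\sqrt q\log^2q)$.
\item[(c)] {\rm(Platt \cite{Platt})} If $q\le4\cdot10^5$, then $\mathcal L_q$
has no zero with $\sigma>1/2$ and $|t|\le2$.
\end{itemize}
\end{CThm}

\subsection{Taylor polynomials at $s=2$}
For $m\ge1$ and $f$ holomorphic near $2$, put
\[
P_m(f)=\sum_{j=0}^{m-1}\frac{(-1)^jf^{(j)}(2)}{j!}.
\]
This is the value at $1$ of a Taylor polynomial of $f$ centered at $2$.

\begin{Lem}\label{taylor}
Let $\eta>0$. Suppose that in the disc $|s-2|<1+\eta$ the function $Z$ is
holomorphic and satisfies $0<|Z(s)|\le e^A|Z(2)|$. Then
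\[
\Big|\frac{Z'}Z(1)-P_m\Big(\frac{Z'}Z\Big)\Big|
\le\frac{2A(m\eta+\eta+1)}{\eta^2(1+\eta)^m}.
\]
\end{Lem}

\begin{proof}
Write $\phi(z)=\log(Z(2-z)/Z(2))=\sum_{\nu\ge1}c_\nu z^\nu$. For
$0<\rho<1+\eta$ and $\nu\ge1$,
\[
c_\nu\rho^\nu=-\frac1\pi\int_0^{2\pi}
\big(A-\Re\phi(\rho e^{i\theta})\big)e^{-i\nu\theta}\,d\theta .
\]
The bracket is nonnegative and has mean $A$, so $|c_\nu|\le2A(1+\eta)^{-\nu}$.
As $\phi'(z)=-Z'/Z(2-z)$, the quantity to be estimated is
$|\sum_{\nu>m}\nu c_\nu|\le2A\sum_{\nu>m}\nu(1+\eta)^{-\nu}$. The last
expression equals the stated bound.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

Let $T(s)$ be the generating series of the multiplicative set
$\{n:q\nmid\sigma_k(n)\}$. This set contains all powers of $q$. For $p\ne q$,
the residues $p^k$ and $p^r$ generate the same group, of order $g_p$. Put
$\mu_p=q$ if $g_p=1$, and $\mu_p=g_p$ otherwise. Then $q$ divides
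$\sigma_k(p^a)=1+p^k+\dots+p^{ak}$ exactly when $\mu_p\mid a+1$, and so
\begin{equation}\label{euler}
T(s)=\frac1{1-q^{-s}}\prod_p
\Big(\frac1{1-p^{-s}}-\frac{p^{-(\mu_p-1)s}}{1-p^{-\mu_ps}}\Big)
=\zeta(s)\prod_p\frac{1-p^{-(\mu_p-1)s}}{1-p^{-\mu_ps}}.
\end{equation}
The factor at $p$ in the last product has logarithmic derivative
\[
D_p(s)=\Big(\frac{\mu_p-1}{p^{(\mu_p-1)s}-1}
-\frac{\mu_p}{p^{\mu_ps}-1}\Big)\log p .
\]
Let $F_p(s)$ be the contribution of the powers of $p$ to $F(s)$. We have
$p^{ar}\equiv-1$ exactly when $g_p$ is even and $a$ is an odd multiple of
$g_p/2$. Hence
\[
F_p(s)=\frac{\log p}{p^{g_ps/2}-p^{-g_ps/2}}\quad(g_p\text{ even}),\qquad
F_p(s)=0\quad(g_p\text{ odd}).
\]
For $s>1$, the product \eqref{euler} gives
\begin{equation}\label{key}
\frac{T'}T(s)=\frac{\zeta'}\zeta(s)+F(s)-\sum_p\big(F_p(s)-D_p(s)\big).
\end{equation}
If $g_p=2$, then
\begin{equation}\label{two}
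D_p(s)=\frac{\log p}{p^s+1},\qquad F_p(s)-D_p(s)=\frac{\log p}{p^{2s}-1}.
\end{equation}
If $g_p\ne2$, then $F_p(s)$ and $D_p(s)$ are both $O_q(p^{-2}\log p)$ for
$s\ge1$. So the sum in \eqref{key} converges uniformly for $s\ge1$, and at $s=1$
its terms are those of $S(r,q)$. Adding $(1-1/h)/(s-1)$ to \eqref{key} and
letting $s\to1^+$, we obtain
\begin{equation}\label{short}
\gamma_{k,q}=\gamma+H(1)-S(r,q),\qquad
S(r,q)=\sum_p\big(F_p(1)-D_p(1)\big).
\end{equation}
By \eqref{H1}, this is \eqref{formula}.

The primes outside our set are those in the $r$ reduced classes with
$p^r\equiv-1$. By the prime number theorem for the fixed modulus $q$, Classical
Theorem \ref{LSD} applies with $\delta=1/h$, and gives \eqref{poincare} and
\eqref{second}. By \eqref{euler}, the constants depend only on $r$ and $q$.

The set counted by $S'_{k,q}(x)$ contains the same primes apart from $q$, and
its generating series is $(1-q^{-s})T(s)$. The extra factor multiplies $b_0$ by
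$1-1/q$ and adds $(\log q)/(q-1)$ to the Euler-Kronecker constant. \qed

\section{Bounding $\gamma_{k,q}$}\label{sec:bound}

The idea is to replace $H(1)$ in \eqref{short} by $P_m(H)$. We have
$P_m(1/(s-1))=m$ and $P_m(n^{-s})=w(n)/n$, where
\[
w(x)=\frac1x\sum_{j=0}^{m-1}\frac{\log^jx}{j!},\qquad
\frac1x\le w(x)\le1\quad(x\ge1).
\]
Let $W_p$ be the sum of $w(n)\Lambda(n)/n$ over the powers $n$ of $p$ with
$n^r\equiv-1$. Then
\begin{equation}\label{U}
P_m(H)-S(r,q)=U-\frac mh,\qquad\text{where}\quad
U=\sum_p\big(W_p-F_p(1)+D_p(1)\big).
\end{equation}

\begin{Lem}\label{positive}
We have $U\ge-20(3/4)^m$.
\end{Lem}

\begin{proof}
Since $y/(e^y-1)$ decreases, $D_p(1)>0$. The difference $F_p(1)-W_p$ is the sum
of $(1-w(n))\Lambda(n)/n$ over the powers $n$ of $p$ with $n^r\equiv-1$. The
term $n=p$ occurs only if $g_p=2$, and by \eqref{two} it is then at most
\[
\Big(1-\frac1p\Big)\frac{\log p}p<\frac{\log p}{p+1}=D_p(1).
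\]
For the higher powers we use
\[
1-w(n)=\frac1n\sum_{j\ge m}\frac{\log^jn}{j!}
\le\frac{(3/4)^m}n\sum_{j\ge0}\frac{(\frac43\log n)^j}{j!}=(3/4)^mn^{1/3}.
\]
Thus $-U\le(3/4)^m\sum_p\sum_{a\ge2}p^{-2a/3}\log p$. Each term with $a$ odd is
smaller than the preceding one, so the double sum is at most
$2\sum_{n\ge2}n^{-4/3}\log n$. The function $x^{-4/3}\log x$ is unimodal on
$[1,\infty)$, with integral $9$ and maximum below $1$. Hence the double sum is
less than $20$.
\end{proof}

\begin{Prop}\label{main}
Let $0<\eta\le1/2$ and $m\ge1$. Suppose that $\mathcal L_q$ has no zero in the
disc $|s-2|<1+\eta$, except possibly one simple real zero $\beta$ belonging to
the quadratic character. Put $B=1/(1-\beta)$ if $\beta$ exists, and $B=0$
otherwise. Then
\begin{equation}\label{twosided}
|\gamma_{k,q}-\gamma-U|\le\frac{m+B}h+E,\qquad\text{where}\quad
E=\frac{2(m\eta+2)\log(20q)}{\eta^2(1+\eta)^m}.
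\end{equation}
In particular,
\begin{equation}\label{lower}
\gamma_{k,q}\ge\gamma-\frac{m+B}h-E-20\Big(\frac34\Big)^m.
\end{equation}
\end{Prop}

\begin{proof}
Let $Z_j(s)$ be $L(s,\psi^j)$, multiplied by $s-1$ if $j=0$, and divided by
$s-\beta$ if $j=h/2$ and $\beta$ exists. Each $Z_j$ is holomorphic for
$\sigma>0$ and has no zero in $|s-2|<1+\eta$.

We bound $Z_j$ on the circle $|s-2|=7/4$. There $|s|/\sigma\le8/\sqrt{15}<2.1$,
and $|s-\beta|\ge1/4$ because $1/2<\beta<1$. For $0<j<h$ the partial sums of
$\psi^j$ are at most $q/2$ in modulus. Partial summation gives
$|L(s,\psi^j)|\le q|s|/(2\sigma)$, whence $|Z_j(s)|\le4.2q$. For $j=0$ we have
\[
|(s-1)\zeta(s)|=\Big|s-s(s-1)\int_1^\infty\frac{\{x\}}{x^{s+1}}\,dx\Big|
\le\frac{15}4+\frac{11}4\cdot2.1<10
\]
and $|1-q^{-s}|\le2$, whence $|Z_0(s)|\le20<7q$. At the center, the Euler
product gives $|L(2,\psi^j)|\ge1/\zeta(2)>3/5$, so $|Z_j(2)|\ge2/5$. By the
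maximum principle, Lemma \ref{taylor} applies to every $Z_j$ with
$A=\log(20q)$.

By \eqref{orth},
\[
H(s)=-\frac1h\sum_{j=0}^{h-1}(-1)^j\frac{Z_j'}{Z_j}(s)
-\frac{(-1)^{h/2}}{h(s-\beta)},
\]
where the last term is omitted if $\beta$ does not exist. The number
$P_m(1/(s-\beta))$ is a partial sum of the positive series
$\sum_{\nu\ge1}(2-\beta)^{-\nu}=B$. Hence $|H(1)-P_m(H)|\le E+B/h$. With
\eqref{short} and \eqref{U} this proves \eqref{twosided}, and Lemma
\ref{positive} then gives \eqref{lower}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T4}}\label{sec:T2}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\gamma'_{k,q}>\gamma_{k,q}$ and $\gamma-1/2>0.077$. So it is enough to
show that the terms subtracted in \eqref{lower} add up to less than $0.077$.

First let $q\le4\cdot10^5$. By Classical Theorem \ref{zeros}(c) we may take
$\eta=1/2$ and $B=0$. We choose $m=35$. Since $\log(20q)<16$, the total is at
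most
\[
\frac{35}{500}+2496\Big(\frac23\Big)^{35}+20\Big(\frac34\Big)^{35}
<0.07+0.002+0.001.
\]

Now let $q>4\cdot10^5$, and put
\begin{equation}\label{choice}
\ell=\log q,\qquad\eta=\frac1{10\ell},\qquad m=\lceil20\ell^2\rceil.
\end{equation}
A zero in the disc $|s-2|<1+\eta$ has $1-\eta<\sigma<1$, and therefore $|t|<1$.
By Classical Theorem \ref{zeros}(a) and (b), Proposition \ref{main} applies with
$B\le\sqrt q\,\ell^2/40$. Using $\sqrt q>632$, we find
\begin{equation}\label{e1}
\frac{m+B}h\le\frac{r\ell^2}{\sqrt q}\cdot\frac q{q-1}
\Big(\frac{20.01}{\sqrt q}+\frac1{40}\Big)<0.057\,\frac{r\ell^2}{\sqrt q}.
\end{equation}
Further, $2\ell\le m\eta\le2\ell+1$ and $\log(1+\eta)\ge0.95\eta$, so
\begin{equation}\label{e2}
E+20\Big(\frac34\Big)^m\le\frac{200\ell^2(2\ell+3)(\ell+3)}{q^{1.9}}+\frac1q
<0.0004.
\end{equation}
Here the middle expression decreases with $q$, so it need only be checked at
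$q=4\cdot10^5$, where $\ell=12.899\ldots$. If $r\le\frac43\sqrt q/\ell^2$, the
total is less than $0.076+0.0004$, as required.

Finally, $\frac43\sqrt q/\log^2q$ is increasing and exceeds $5$ for
$q\ge4\cdot10^5$. Hence both hypotheses hold when $r\le5$ and $q>500r$. If $c$
is large and $q\ge c\,r^2\log^4(2r)$, then $\sqrt q/\log^2q\ge r$ and $h\ge500$,
so they hold in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Theorem \ref{T2} settles all $q>500$. For the $94$ odd primes below $500$, one
compares with $1/2$ the numerical values of $\gamma_{1,q}$ and $\gamma'_{1,q}$
given by Theorem \ref{T1}. This computation is reported in
\cite[Sections 9 and 10]{CLM}, and it yields the stated exceptions.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec:T3}

We may assume that $q>4\cdot10^5$, since this excludes only finitely many pairs
$(r,q)$. We keep the choices \eqref{choice}. The estimates \eqref{e1} and
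\eqref{e2} hold for every $r$, so \eqref{twosided} gives
$\gamma_{k,q}=\gamma+U+O(r\ell^2/\sqrt q)$. By Lemma \ref{positive} we have
$U\ge-1/q$, and it remains to bound $U$ from above.

Put $N_p=p^{\mu_p-1}$. As $W_p\le F_p(1)$, the term of $U$ at $p$ is at most
\begin{equation}\label{Np}
D_p(1)<\frac{\log N_p}{N_p-1}\le\frac{\log p}{p-1}.
\end{equation}
If $g_p=2$, then by \eqref{two} it is also at most $W_p$.

The function $w(x)(\log x)/x$ decreases for $x\ge e$. Summing it over all
integers $n>q$ in the $r$ classes with $n^r\equiv-1$, we see that the primes
$p>q$ with $g_p=2$ contribute at most
\[
\frac rq\Big(\ell+\int_1^\infty w(x)\frac{\log x}x\,dx\Big)
=\frac rq\Big(\ell+\frac{m(m+1)}2\Big)\ll\frac{r\ell^4}q
\ll\frac{r\ell^2}{\sqrt q}.
\]
For $g_p\ne2$ the numbers $N_p$ are distinct perfect powers, and there are
$O(\sqrt x)$ perfect powers up to $x$. By \eqref{Np}, the primes with $g_p\ne2$
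and $N_p>q^2$ therefore contribute $O(\ell/q)$.

All remaining primes have $p<q$ and $N_p\le q^2$. By \eqref{Np} they contribute
$O(\ell)$. This suffices if $r>\ell$, for then $q^{1/r}<e$.

Let $r\le\ell$. Since $q\mid\sigma_r(N_p)$ and $\sigma_r(N_p)<2N_p^r$, we have
$N_p>q^{1/r}/2\ge e/2$. So each remaining prime contributes
$O(\ell/(rq^{1/r}))$. At most $\ell$ of these primes satisfy $p\le\ell$, and the
others have $g_p\le\mu_p\le1+2\ell/\log\ell$. The congruence $x^{rg}\equiv1$ has
at most $rg$ solutions, so at most $rg$ primes $p<q$ have $g_p=g$. There are
thus $O(r\ell^2/\log^2\ell)$ remaining primes, and together they contribute
$O(\ell^3/(q^{1/r}\log^2\ell))$. \qed

\section{Outlook}\label{sec:out}

\subsection{The cases $r=3$ and $r=5$}
Conjectures 1 and 2 of \cite{CLM} predict the complete lists of primes for which
Ramanujan's approximation is the better one when $r=3$ and $r=5$. Theorem
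\ref{T2} shows that there is no such prime beyond $1500$ and $2500$
respectively. The computations of \cite[Section 10]{CLM}, from which the lists
were drawn, cover every $q\le3000$. Both conjectures therefore follow from
Theorem \ref{T2} together with those computations.

\subsection{Wider zero-free regions}
The recent preprint \cite{OAI} asserts that no Dirichlet $L$-series vanishes for
$\sigma>7/8$. We have not used this. Granting it, one may take $\eta=1/8$ and
$B=0$ in \eqref{lower} for every $q$, with $m$ of order $\log\log(10q)$.
Landau's approximation is then the better one whenever $h\ge c'\log\log(10q)$,
for an absolute constant $c'$.

\end{document}
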